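# Sharp i.i.d. prophet inequalities for all $p$-mean welfare objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Manohara and Psomas showed that the egalitarian i.i.d. prophet ratio is at least $\Gamma\approx0.7059$ and tends to $\Gamma$ as the number $n$ of agents grows. For the intermediate $p$-means they left the asymptotic ratio between $0.7059$ and $0.745$. We determine the egalitarian ratio exactly for every $n$, and the asymptotic ratio exactly for every $p$. For Nash welfare the sharp constant is $0.7361\ldots$.

## 1. Problem and results

There is one item and $n\ge2$ agents. Their values $X_1,\dots,X_n$ are drawn independently from a known distribution $\mathcal D$ on $[0,\infty)$ with finite positive mean. An online rule sees the values in order and decides immediately whether to allocate the item. Agent $i$ has expected utility $v_i=\mathbb E[X_i\mathbf 1\{i\text{ gets the item}\}]$. For $p\in[-\infty,1]$ the welfare is
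$$w_p(v)=\Big(\frac1n\sum_i v_i^p\Big)^{1/p},$$
read as the geometric mean (Nash welfare) at $p=0$ and as the minimum (egalitarian welfare) at $p=-\infty$. The best offline welfare is $\frac1n\mathbb E\max_iX_i$ for every $p$. Let $\mathrm{CR}_n(p)$ be the infimum over $\mathcal D$ of the best online welfare divided by this benchmark.

### Previous results

Hill and Kertz [HK82] determined $\mathrm{CR}_n(1)$, which is less than $1$. Kertz [K86] and Correa et al. [CFHOV17] showed that $\inf_n\mathrm{CR}_n(1)=\lim_n\mathrm{CR}_n(1)=\beta\approx0.745$. For non-identical distributions the sharp ratio is $1/2$ for all $p$, by Hill and Kennedy [HK90] and Dütting, Feldman and Molina [DFM26].

For i.i.d. values and $p<1$, the best results we know are those of Halpern, Manohara and Psomas [HMP26]. Put
$$\rho(a,B)=\Big[\Big(1-\frac{Be^{-a}}{a+B}\Big)\Big(1+\frac{1-e^{-B}}a\Big)\Big]^{-1},\qquad \Gamma=\inf_{a,B>0}\rho(a,B)\approx0.7059 .$$
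Their main theorem states that $\mathrm{CR}_n(-\infty)\ge\Gamma$ and $\mathrm{CR}_n(-\infty)\to\Gamma$. They find the exact ratio only for $n=2$. For $-\infty<p<1$ they obtain
$$\Gamma\le\liminf_n\mathrm{CR}_n(p)\le\limsup_n\mathrm{CR}_n(p)\le\beta.$$

### New results

**Theorem 1 (egalitarian welfare, every $n$).** For every $n\ge2$,
$$\mathrm{CR}_n(-\infty)=\min_{z\ge0,\ 0<b<1}\rho_n(z,b)>\Gamma,$$
where
$$\frac1{\rho_n(z,b)}=\Big(z+\frac{1-(1-b)^n}{n}\Big)\Big(\frac{(1+z)^{1-n}}{z+b}+\sum_{j=1}^{n-1}(1+z)^{-j}\Big).$$

The upper bound comes from the three-point distributions of [HMP26]. The matching lower bound is new. For example, numerical minimization gives $\mathrm{CR}_3(-\infty)\approx0.8044$.

**Theorem 2 (every $p$).** For each $p\in[-\infty,1]$, the limit $\Gamma_p=\lim_n\mathrm{CR}_n(p)$ exists, and $\mathrm{CR}_n(p)\ge\Gamma_p$ for all $n$. The function $p\mapsto\Gamma_p$ is continuous and strictly increasing from $\Gamma$ to $\beta$.

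Thus neither previous bound is tight at any intermediate $p$. The next two theorems give the value of $\Gamma_p$.

**Theorem 3 (Nash welfare).** Let $Q=1+\sigma^2-\sigma^3$, where $\sigma\approx0.52021$ is the unique root in $(0,1)$ of
$$\frac1\sigma-\frac1Q=\log\frac{Q}{\sigma^2(2-\sigma)}.\tag{1}$$
Then
$$\Gamma_0=\frac{2Q}{(2-\sigma)^2}\exp\Big(\frac1{2Q}-\frac{3\sigma}2\Big)\approx0.7361 .$$

For the remaining $p$, the constant is a two-parameter minimum, like $\Gamma$ itself. Fix $-\infty<p<1$. For $C>0$ consider the system
$$M'(x)=-U(x)e^{-x},\qquad \frac{U'(x)}{U(x)}=\frac{M(x)}{1+pxM(x)},\qquad M(\infty)=0,\quad U(\infty)=C.\tag{2}$$
It has a unique solution near infinity. Indeed, put $M(x)=\int_x^\infty U(t)e^{-t}dt$. For large $X$, the map $U\mapsto C\exp(-\int_x^\infty \frac{M}{1+ptM}dt)$ is a contraction on continuous functions $[X,\infty)\to[0,C]$. We continue this solution to the left.

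For $p\ne0$ and $b\ge0$, put $k=p/(1-p)$ and
$$\tau=U'(b),\qquad z=\frac{U(b)}\tau-b,\qquad \theta=\int_b^\infty\frac{Ue^{-x}}{1+pxM}\,dx,\qquad L=\frac{e^{kz(1-\theta)}}{z+b}+\int_0^{1-\theta}e^{kzs}\,ds .$$
Call $(C,b)$ *admissible* if both of the following hold:

- The solution exists on $[b,\infty)$, and there $U$ is positive and concave and $1+pxM>0$.
- $z\ge0$, $\theta\le1$ and $zL\le1$.

**Theorem 4.** For $-\infty<p<1$ with $p\neq0$,
$$\Gamma_p=\min_{(C,b)\text{ admissible}}\ \frac{\tau L^{1/k}}{M(b)+\tau\,[\,z+1-(z+b+1)e^{-b}\,]}.$$

By [HMP26, Proposition 4.1], the same ratios hold for ex-ante $p$-mean welfare with any number of items and i.i.d. additive values. We do not determine $\mathrm{CR}_n(p)$ for fixed $n\ge3$ and intermediate $p$.

**Method.** We take a worst-case instance and determine its shape from first-order conditions. Perturbation by hinge functions and the equalizing rule come from [HMP26], where the perturbation is applied to a continuous relaxation of the egalitarian problem. We apply it to the exact $n$-agent problem and to a control problem for general $p$. The use of weighted objectives goes back to [HK90]. Passing to Poisson arrivals is standard; see [A06, H23].

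## 2. Instances as concave functions

Let $\mathcal S_1$ be the set of nonzero, continuous, concave, nondecreasing functions $[0,1]\to[0,\infty)$. Define $\mathcal S_\infty$ in the same way on $[0,\infty)$. A distribution with CDF $F$ gives
$$S_{\mathcal D}(x)=\int_{1-x}^1F^{-1}(q)\,dq=\int_0^\infty\min(x,1-F(u))\,du .$$
These are exactly the members of $\mathcal S_1$ that vanish at $0$.

Suppose a rule accepts agent $i$ with probability $x_i$, conditional on reaching that agent. Agent $i$ is reached with probability $r_i=\prod_{j<i}(1-x_j)$, independently of $X_i$. Hence $v_i\le r_iS_{\mathcal D}(x_i)$, with equality if the rule accepts the top $x_i$ quantiles. For $S\in\mathcal S_1$ define
$$A_{n,p}(S)=\max_{x\in[0,1]^n}w_p\big((r_iS(x_i))_i\big),\qquad O_n(S)=\int_0^1S\pi,\qquad \pi(x)=(n-1)(1-x)^{n-2}.$$
Since $\int_0^1\min(x,y)\pi(x)\,dx=(1-(1-y)^n)/n$, we have $O_n(S_{\mathcal D})=\frac1n\mathbb E\max_iX_i$. Therefore
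$$\mathrm{CR}_n(p)=\inf_{S\in\mathcal S_1}\frac{A_{n,p}(S)}{O_n(S)}.\tag{3}$$
Allowing $S(0)>0$ does not change the infimum. The function $\min(S(x),x/\varepsilon)$ vanishes at $0$, has no larger online value, and has offline value tending to $O_n(S)$.

## 3. Proof of Theorem 1

Write $A=A_{n,-\infty}$.

### 3.1 A minimizer and its weights

If $O_n(S)=1$ then $S\le n$, because $S(x)\ge xS(1)$. So a normalized minimizing sequence in (3) has a subsequence converging pointwise on $(0,1]$. Extend the limit continuously to $0$. The offline value passes to the limit by dominated convergence. The online value is lower semicontinuous, since it equals the supremum over $x\in(0,1]^n$.

Thus there is a minimizer $S$ with $O_n(S)=1$. It is not constant, because constants have ratio $1$ and $\mathrm{CR}_n(-\infty)\le\mathrm{CR}_n(1)<1$.

Put $x_n=1$. Working backward, the intermediate value theorem gives $x_i\in(0,x_{i+1})$ such that
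$$Z_i=(1-x_i)Z_{i+1},\qquad\text{where } Z_i=S(x_i).\tag{4}$$
All utilities $r_iZ_i$ then equal a common value $c$. For $i<n$, let $\ell_i\ge S$ be a supporting line at $x_i$. Its slope $\tau_i$ is positive because $Z_i<Z_{i+1}$. Let $\ell_n\equiv Z_n$.

We use the following duality. Let $g_1,\dots,g_n$ be affine, with $g_i(1)>0$ and slopes $s_1,\dots,s_{n-1}>0=s_n$. Define positive weights by
$$\sum_i\lambda_i=1,\qquad \lambda_{i+1}g_{i+1}(1)=\lambda_is_i.$$
For *any* acceptance vector, $r_ig_i(x_i)=r_ig_i(1)-s_ir_{i+1}$. Telescoping gives
$$\sum_{l\ge i}\lambda_lr_lg_l(x_l)=\lambda_ir_ig_i(1).\tag{5}$$
For $i=1$ the right side does not depend on the acceptance vector. So if $R\in\mathcal S_1$ lies below every $g_i$, then $A(R)\le\sum_i\lambda_ir_ig_i(x_i)$, and we may evaluate this sum at the vector in (4).

From now on, $\lambda_i$ denotes the weights for $g_i=\ell_i$. The duality gives $A(S)=A(\min_i\ell_i)=c$. Minimality therefore forces $S=\min_i\ell_i$.

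Next let $T\in\mathcal S_1$. Take $g_i=\ell_i+\varepsilon t_i$, where $t_i$ supports $T$ at $x_i$ and $t_n\equiv T(1)$. The resulting weights $\lambda_i(\varepsilon)$ tend to $\lambda_i$, and
$$c\,(1+\varepsilon O_n(T))\le A(S+\varepsilon T)\le c+\varepsilon\sum_i\lambda_i(\varepsilon)r_iT(x_i).$$
Let $\nu$ be the measure with mass $\nu_i=\lambda_i/Z_i$ at $x_i$. Letting $\varepsilon\downarrow0$ gives
$$\int T\,d\nu\ge\int T\pi\quad\text{for all }T\in\mathcal S_1,\qquad\text{with equality for }T=S.\tag{6}$$
Put $m_i=\sum_{l\ge i}\lambda_l$. By (5) and the definition of the weights,
$$m_i=\nu_i\ell_i(1),\qquad m_{i+1}=\nu_i\tau_i(1-x_i).\tag{7}$$

### 3.2 Conditions at the knots

Write $S(x)=S(0)+\sum_\alpha\eta_\alpha\min(x,\alpha)$, with finitely many *knots* $\alpha\in(0,1]$ and $\eta_\alpha>0$. For $y\le1$ set
$$\Phi(y)=\int\min(t,y)\,d\nu(t)-\int_0^1\min(t,y)\pi(t)\,dt .$$
Then $\Phi''=\pi-\nu$ as measures, where $\pi=0$ on negative numbers.

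By (6), $\Phi\ge0$ on $[0,1]$, and $\Phi$ vanishes at each knot. If $S(0)>0$, then (6) also shows that $\nu$ has mass $1$, so $\Phi=0$ on $(-\infty,0]$.

The point $1$ is not a knot, since $\Phi'(1-)=\nu_n>0$. No other $x_i$ is a knot, since $\Phi'$ jumps down there. Hence $\Phi(\alpha)=\Phi'(\alpha)=0$ at every knot.

Let $P(y)=\int_y^1S\pi$. For a knot $\alpha$, the function $S\mathbf 1_{(\alpha,1]}$ is a linear combination of $\mathbf 1_{(\alpha,1]}$ and of the functions $\min(\cdot,\alpha')$ with $\alpha'$ a knot. Each of these has the same integral against $\nu$ and $\pi$. So
$$P(\alpha)=\sum_{i:\,x_i>\alpha}\lambda_i.\tag{8}$$

Let $b$ be the last knot. Then $S(b)=Z_n$ and $x_{n-1}<b<1$. We claim that
$$m_1x_1\le m_2x_2\le\dots\le m_{n-1}x_{n-1}\le m_nb=bP(b).\tag{9}$$
Let $y=x_{i+1}$ if $i<n-1$, and $y=b$ if $i=n-1$. The inequality $\ell_i(y)\ge Z_{i+1}$ reads $\tau_i(1-x_i)(y-x_i)\ge x_iZ_i$. Multiplying by $\nu_i$ and using (7) gives $m_{i+1}(y-x_i)\ge x_i(m_i-m_{i+1})$. This proves (9).

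### 3.3 There is only one knot

Suppose the first knot $\alpha$ is smaller than $b$. Each linear piece of $S$ lies on some $\ell_i$ and so contains $x_i$. Hence there is $j\le n-2$ such that $x:=x_j$ lies in the first piece and $x':=x_{j+1}$ lies in the second. In particular $n\ge3$. Put
$$d=\alpha-x,\qquad d'=x'-\alpha,\qquad m=m_{j+1}=P(\alpha).$$

**Step 1: a hazard-rate bound.** The function $S\pi$ is log-concave, so its hazard rate $h=S\pi/P$ is nondecreasing. By (9), $x'P(x')<x'm\le bP(b)$. If $h(x')\ge1/x'$, then $yP(y)$ would be nonincreasing on $[x',b]$, a contradiction. So $h<1/x'$ on $(0,x']$.

It follows that $P(x)\le me^{d/x'}\le mx'/(x'-d)$, and therefore
$$S(\alpha)\pi(\alpha)<\frac m{x'},\qquad Z_j\pi(x)<\frac m{x'-d}.\tag{10}$$

Concavity gives $S(t)\le S(x')t/x'$ for $t\ge x'$, so
$$P(x')\le \frac{S(x')}{x'}(1-x')^{n-1}\Big(x'+\frac{1-x'}n\Big).$$
Let $u=(n-1)x'/(1-x')$. Combining this bound with $h(x')<1/x'$ gives $u^2<u+1$. Thus
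$$u<2,\qquad x'<1/2.\tag{11}$$

**Step 2: bounds on the two adjacent atoms.** We show that
$$\nu_{j+1}\le2d'\pi(\alpha),\qquad \nu_j\le2d\,\pi(x).\tag{12}$$
By (11), $x'+d'<1$. Integrating $\Phi''$ twice from $\alpha$ gives
$$0\le\Phi(x'+d')\le2d'^2\pi(\alpha)-\nu_{j+1}d',$$
which is the first bound.

For the second, we first check that $\Phi(x-d)\ge0$. This is clear if $S(0)>0$. If $S(0)=0$, then $\alpha/x=S(\alpha)/Z_j<1/(1-x)<2$, so $x-d>0$.

Put $s=(n-2)d/(1-x)$, so that $0\le s\le u<2$. Log-concavity gives $\pi(x+wd)\le\pi(x)e^{-sw}$. Hence
$$0\le\Phi(x-d)\le\pi(x)d^2\int_{-1}^1(1+w)e^{-sw}\,dw-\nu_jd .$$
The integral is convex in $s$. It equals $2$ at $s=0$ and $(e^2-5e^{-2})/4<2$ at $s=2$. This proves (12).

**Step 3: the contradiction.** Let
$$\Delta=S(\alpha)-Z_j=\tau_jd,\qquad \Delta'=Z_{j+1}-S(\alpha)=\tau_{j+1}d'.$$
By (4), $\Delta+\Delta'=xZ_{j+1}$. From (4), (7), (10) and (12),
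$$m=\nu_j\tau_j(1-x)\le2\pi(x)(1-x)\Delta<\frac{2m}{x'-d}\cdot\frac{\Delta}{Z_{j+1}} .$$
Also $(1-\alpha)/S(\alpha)\le(1-x)/Z_j=1/Z_{j+1}$, so
$$m=\nu_{j+1}\ell_{j+1}(1)\le2\pi(\alpha)\big(d'S(\alpha)+(1-\alpha)\Delta'\big)<\frac{2m}{x'}\Big(d'+\frac{\Delta'}{Z_{j+1}}\Big).$$
Together these give
$$x=\frac{\Delta+\Delta'}{Z_{j+1}}>\frac{x'-d}2+\frac{x'}2-d'=x+\frac d2,$$
which is impossible.

### 3.4 The value

We have shown that $S$ is a multiple of $z+\min(x,b)$, with $z\ge0$ and $0<b<1$. For any function of this form, the construction in §3.1 has $\ell_i=z+x$ for $i<n$ and $\ell_n=z+b$. Its online value is $c=\lambda_1(1+z)$. The weights are
$$\lambda_i=c(1+z)^{-i}\quad(i<n),\qquad \lambda_n=\frac{c(1+z)^{1-n}}{z+b}.$$
They sum to $1$, and the offline value is $z+(1-(1-b)^n)/n$. So the ratio is $\rho_n(z,b)$, which proves the formula.

It remains to compare with $\Gamma$. Let $a=nz$ and $B=-n\log(1-b)<nb/(1-b)$. For $z>0$,
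$$\frac1{\rho_n(z,b)}=\Big(1-\frac{b(1+z)^{1-n}}{z+b}\Big)\Big(1+\frac{1-e^{-B}}a\Big).$$
We have $\frac B{a+B}<\frac b{z+b-zb}\le\frac{(1+z)b}{z+b}$ and $e^{-a}<(1+z)^{-n}$. So $\rho_n(z,b)>\rho(a,B)\ge\Gamma$. For $z=0$,
$$\rho_n(0,b)=\frac{nb}{(1+(n-1)b)(1-e^{-B})}>\frac B{(1+B)(1-e^{-B})}=\rho(0+,B)\ge\Gamma.\qquad\blacksquare$$

## 4. The limiting problem

A *policy* is a measurable function $x:[0,1]\to(0,\infty)$ bounded away from $0$ and $\infty$. For $S\in\mathcal S_\infty$, its profile is
$$v(t)=r(t)S(x(t)),\qquad r(t)=\exp\Big(-\int_0^tx\Big).$$
Let $w_p(v)$ be the $p$-mean of $v$ on $[0,1]$, with $w_{-\infty}$ the essential infimum. Define
$$A_p(S)=\sup_xw_p(v),\qquad O(S)=\int_0^\infty S(x)e^{-x}dx,\qquad \Gamma_p=\inf_{S\in\mathcal S_\infty}\frac{A_p(S)}{O(S)}.$$
Lemma 5 shows that this agrees with the notation of Theorem 2.

Allowing all bounded nonnegative controls does not change $A_p$, because adding $\delta$ to a control loses at most a factor $e^{-\delta}$. Write $S^K(x)=S(\min(x,K))$. Then $A_p(S^K)\uparrow A_p(S)$ as $K\to\infty$.

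**Lemma 5.** $\mathrm{CR}_n(p)\ge\Gamma_p$ for all $n$, and $\mathrm{CR}_n(p)\to\Gamma_p$.

*Proof.* Given $\mathcal D$, put
$$N(u)=-n\log F(u)\in[0,\infty],\qquad S(x)=\frac1n\int_0^\infty\min(x,N(u))\,du.$$
Since $\mathcal D$ has finite mean, $S\in\mathcal S_\infty$. Moreover $O(S)=\frac1n\int(1-F^n)=O_n(S_{\mathcal D})$.

Given a policy $x$, let $I_i=[\frac{i-1}n,\frac in]$ and accept agent $i$ with probability $y_i=1-\exp(-\int_{I_i}x)$. Then $r_i=r(\frac{i-1}n)$. For each $u$,
$$\int_{I_i}\frac{r(t)}{r_i}\min(x(t),N(u))\,dt\le\min\big(y_i,\,1-e^{-N(u)/n}\big)=\min(y_i,1-F(u)).$$
To get the first term of the minimum, replace $\min(x,N)$ by $x$. To get the second, replace $x$ by $\min(x,N)$ in the exponent of $r(t)/r_i$. Integrating over $u$ gives $n\int_{I_i}v\le r_iS_{\mathcal D}(y_i)$. By Jensen's inequality, $A_{n,p}(S_{\mathcal D})\ge A_p(S)$. This proves the first claim.

Conversely, fix $S\in\mathcal S_\infty$ and $K>0$, and let $S_n(y)=S^K(ny)$. Then $O_n(S_n)\to O(S^K)$. An optimal acceptance vector for $S_n$ can be chosen with all $y_i\le K/n$. The control $x(t)=ny_i$ on $I_i$ satisfies $r(t)\ge e^{-K/n}r_i$ there. So $A_{n,p}(S_n)\le e^{K/n}A_p(S)$. Now use (3), and let $n\to\infty$ and then $K\to\infty$. ∎

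**Lemma 6.** The infimum defining $\Gamma_p$ is attained, and $\Gamma_p$ is continuous on $[-\infty,1]$.

*Proof.* Suppose $O(S_j)=1$ and $p_j\to p$. Then $S_j(x)\le e\max(1,x)$. A subsequence therefore converges locally uniformly on $(0,\infty)$ to some $S\in\mathcal S_\infty$ with $O(S)=1$.

For each fixed policy, the profiles converge uniformly to a profile bounded between positive constants. Hence $A_p(S)\le\liminf A_{p_j}(S_j)$ along the subsequence. This gives attainment and lower semicontinuity.

By Lemma 5, $\Gamma_p$ is the infimum over $n$ and $S$ of the continuous functions $p\mapsto A_{n,p}(S)/O_n(S)$. So it is also upper semicontinuous. ∎

## 5. The worst instance for $-\infty<p<1$

### 5.1 The online value and its derivative

Fix $S\in\mathcal S_\infty$. Let $\varphi(s)=(s^p-1)/p$, or $\varphi(s)=\log s$ if $p=0$. For $Y>0$ define
$$\psi(Y)=\max_{x\ge0}\,[\varphi(S(x))-xY],\qquad H(Y)=1+p\psi(Y).$$
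The function $\varphi\circ S$ grows sublinearly and is strictly concave until $S$ becomes constant. So the maximizer $\xi(Y)$ is unique, continuous and nonincreasing, and $\psi'=-\xi$. Also
$$S(\xi)>0,\qquad H=S(\xi)^p-p\xi Y>0.$$
For $p>0$, both inequalities follow from $S(x)\ge xS(1)$ on $[0,1]$.

If $p\ge0$, then $H$ is nonincreasing. If $p<0$, then $H(Y)=\min_x[S(x)^p+|p|xY]$. In that case $H$ grows at most linearly. Since $S$ grows at most linearly, we also have $H(Y)\ge \text{const}\cdot Y^{|p|/(1+|p|)}$ for $Y\le1$.

In all cases there is therefore a unique $Y_0$ with
$$\int_0^{Y_0}\frac{dY}{H(Y)}=1.$$
Put $M=Y/H(Y)$ and $M_0=Y_0/H(Y_0)$. Then $M\to0$ as $Y\downarrow0$, and
$$\frac{dM}{dY}=\frac{S(\xi)^p}{H^2},\qquad 1+p\xi M=\frac{S(\xi)^p}H,\qquad \frac{dY}H=\frac{dM}{1+p\xi M}.\tag{13}$$

**Lemma 7.** $A_p(S)=Y_0^{1/p}$ for $p\ne0$, and $\log A_0(S)=\int_0^1\psi$.

*Proof.* First suppose $S=S^K$, so that $\xi\le K$. Define $Y(t)$ by $\int_0^{Y(t)}dY/H=1-t$. For $p\neq0$ and any policy,
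$$\frac d{dt}\,\frac{r^pY}p=-r^p\Big(xY+\frac{H(Y)}p\Big)\le-\frac{v^p}p,$$
with equality for the control $x(t)=\xi(Y(t))$. Integrating over $[0,1]$ gives the formula. For $p=0$, maximize pointwise in
$$\int_0^1\log v=\int_0^1[\log S(x(t))-(1-t)x(t)]\,dt.$$

For general $S$, let $K\to\infty$. The functions $\psi$ and $H$ of $S^K$ converge monotonically to those of $S$, so the formulas pass to the limit. ∎

Let $\nu$ be the image under $\xi$ of the measure $dM/(M_0S(\xi))$ on $(0,Y_0]$. It is finite, and $\int S\,d\nu=1$.

**Lemma 8.** For bounded $T\in\mathcal S_\infty$,
$$\frac d{d\varepsilon}\log A_p(S+\varepsilon T)\Big|_{\varepsilon=0+}=\int T\,d\nu.$$

*Proof.* Use a subscript $\varepsilon$ for the quantities belonging to $S_\varepsilon=S+\varepsilon T$. Comparing maximizers gives
$$\varphi(S_\varepsilon(\xi))-\varphi(S(\xi))\le\psi_\varepsilon-\psi\le\varphi(S_\varepsilon(\xi_\varepsilon))-\varphi(S(\xi_\varepsilon)).$$
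By uniqueness of the maximizer, $\xi_\varepsilon\to\xi$ pointwise.

On $(0,2Y_0]$ we have $\varphi(S_\varepsilon(\xi_\varepsilon))\ge\psi(2Y_0)$. So $S(\xi)$ and $S(\xi_\varepsilon)$ are uniformly bounded away from $0$ for small $\varepsilon$. Thus $(\psi_\varepsilon-\psi)/\varepsilon$ converges boundedly to $T(\xi)S(\xi)^{p-1}$. This settles the case $p=0$.

For $p\ne0$, the quotient $|H_\varepsilon/H-1|/\varepsilon$ is uniformly bounded on $(0,2Y_0]$. For $p>0$ this holds because $H$ is bounded below there. For $p<0$ it holds because, for some constant $\kappa$,
$$H\ge H_\varepsilon=S_\varepsilon(\xi_\varepsilon)^p+|p|\xi_\varepsilon Y\ge(1+\kappa\varepsilon)^pH.$$
Dominated convergence therefore lets us differentiate the equation defining $Y_0$:
$$\frac{dY_0}{d\varepsilon}=pH(Y_0)\int_0^{Y_0}\frac{T(\xi)S(\xi)^{p-1}}{H^2}\,dY .$$
Divide by $pY_0$ and use (13). ∎

### 5.2 The shape of a minimizer

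**Proposition 9.** Let $S$ be a minimizer with $O(S)=1$, and let $x_0=\xi(Y_0)$.

1. The total mass $|\nu|$ is at least $1$, with equality if $S(0)>0$.
2. The map $\xi$ is a decreasing homeomorphism from $(0,Y_0]$ onto $[x_0,\infty)$. We may thus regard $M$ as a function of $x\ge x_0$.
3. There is $b\ge x_0$ such that $M$ and $U=M_0S$ solve (2) on $[b,\infty)$ for some finite $C$. On $[0,b]$, the function $S$ equals its tangent line at $b$.

*Proof.* **First-order conditions.** By Lemma 8 and minimality, $\int T\,d\nu\ge O(T)$ for bounded $T\in\mathcal S_\infty$. Hence $|\nu|\ge1$, and
$$\Phi(y):=\int\min(x,y)\,d\nu(x)-(1-e^{-y})\ge0\qquad(y\ge0).$$
Write
$$S(x)=S(0)+S'(\infty)x+\int\min(x,y)\,d\eta(y),$$
where $\eta=-S''$ is a nonnegative measure on $(0,\infty)$. Let $\Sigma$ be its support in $(0,\infty)$. Since $\int S\,d\nu=O(S)$,
$$S(0)(|\nu|-1)+S'(\infty)\Phi(\infty)+\int\Phi\,d\eta=0,$$
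with the convention $0\cdot\infty=0$. All three terms are nonnegative, so each vanishes. This proves part 1. It also shows that $\Phi=0$ on $\Sigma$, and that $\Phi(\infty)=0$ if $S'(\infty)>0$. Note that
$$\Phi'(y+)=\nu((y,\infty))-e^{-y}.$$

**The measure $\nu$ has no atoms.** An atom at $0$ would force $S(0)>0$, so $|\nu|=1$ and $\Phi'(0+)<0$. This contradicts $\Phi\ge0$. An atom in $\Sigma$ would make $\Phi'$ jump down at a zero of $\Phi$, which is also impossible. At any other point $x>0$, the function $S$ is differentiable, so $\xi(Y)=x$ only for the single value $Y=S(x)^{p-1}S'(x)$. Thus $\Phi$ is $C^1$, and $\xi$ is strictly decreasing on $(0,Y_0]$.

**The function $S$ is strictly increasing.** It is not constant, since $\Gamma_p<1$. Suppose it first reaches its maximum at a finite $\bar x>0$. Then $\bar x\in\Sigma$ and $\nu((\bar x,\infty))=0$. This makes $\Phi$ negative to the right of $\bar x$, a contradiction.

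As $Y\downarrow0$ we have $S(\xi(Y))\to\sup S$, so $\xi(Y)\to\infty$. This proves part 2. On $(x_0,\infty)$, the supergradient $YS^{1-p}$ of $S$ is continuous in $x$. So $S$ is $C^1$ there, and (13) gives
$$\frac{S'}S=\frac M{1+pxM}.\tag{14}$$

**The set $\Sigma$ is a half-line.** On $(0,x_0]$ we have $\Phi'(y)=|\nu|-e^{-y}>0$. Hence $\Sigma\subset(x_0,\infty)$.

Consider an interval in $(x_0,\infty)$ on which $S=\tau(z+x)$, where $\tau>0$ and $z\ge0$. There (14) gives $M=1/(z+(1-p)x)$, so $\nu$ has density
$$f(x)=\frac{1-p}{M_0\tau\,(z+x)\,(z+(1-p)x)^2}.$$

If $\Sigma$ were bounded or empty, this formula would hold on a half-line, and $\Phi(\infty)=0$. Since $f$ decays polynomially, $\Phi'(y)>0$ for large $y$. Then $\Phi(y)<0$ for large $y$, a contradiction.

Now suppose $\Sigma$ has a gap $(\alpha,\alpha')$ with both endpoints in $\Sigma$. Then $\Phi=\Phi'=0$ at both endpoints, and $\Phi''=e^{-x}-f$ inside. Since $\Phi\ge0$, we must have $e^xf(x)\le1$ at both endpoints. But $e^xf(x)$ is strictly log-convex, so $\Phi''>0$ throughout the gap. This contradicts $\Phi'(\alpha)=\Phi'(\alpha')$.

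**Conclusion.** Let $b=\inf\Sigma$. Then $\Phi=0$ on $[b,\infty)$, so $\nu$ has density $e^{-x}$ there. This says that $M'=-M_0Se^{-x}$, which together with (14) is the differential system in (2).

Since $S$ grows at most linearly, $M$ decays exponentially. By (14), $S$ is therefore bounded, so $C$ is finite. Finally, if $b>0$ then $b\in\Sigma$, so $b>x_0$. Thus $S$ is differentiable at $b$ and affine on $[0,b]$. ∎

## 6. Evaluating the constants

### Proof of Theorem 3

Take the minimizer of Proposition 9 with $p=0$. Here $H=1$, $M=Y$ and $M_0=1$. On $[b,\infty)$, system (2) gives $M''=(M-1)M'$. Integrating from infinity,
$$Se^{-x}=-M'=M(1-M/2).\tag{15}$$
Concavity of $S$ gives $(S/S')'\ge1$. Since $S/S'=1/M$, this reads $1/M-1/2\ge1$. So $\sigma:=M(b)\le2/3$. As $M(x_0)=1$, we have $b>x_0$.

On $[0,b]$ write $S=\tau(z+x)$. Then $M=1/(z+x)$ on $[x_0,b]$. Together with (15), this gives
$$x_0=1-z,\qquad b=\frac1\sigma-z,\qquad \tau e^{-b}=\sigma^2(1-\sigma/2).\tag{16}$$
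Put $Q=1+\sigma^2-\sigma^3$. The normalization is
$$1=O(S)=\sigma+\tau[z+1-(z+b+1)e^{-b}],$$
which by (16) becomes $\tau(z+1)=(1+Q)/2$. Also
$$|\nu|=\int_\sigma^1\frac M\tau\,dM+e^{-b}=\frac Q{2\tau}.$$
If $z=0$, these two identities give $|\nu|<1$, contrary to Proposition 9. So $z>0$ and $|\nu|=1$. Hence $\tau=Q/2$ and $z=1/Q$, and (16) becomes equation (1).

Let $E(\sigma)$ be the left side of (1) minus the right side. Then $E(0+)=\infty$, $E(1)=0$, and
$$E'(\sigma)=-(2-3\sigma)(1-\sigma)\Big(\frac1{\sigma^2(2-\sigma)}+\frac{\sigma^3}{Q^2}\Big).$$
So $E$ has exactly one root in $(0,1)$.

Finally, $\psi(1)=\log\tau-x_0$ and $\psi'=-\xi$. Lemma 7 and two integrations by parts give
$$\log\Gamma_0=\psi(1)+\int_0^1Y\xi(Y)\,dY=\log\tau-\frac{x_0}2+\frac12\int_{x_0}^\infty M^2\,dx .$$
The integral over $[x_0,b]$ is $1-\sigma$. By (15), the integral over $[b,\infty)$ is
$$\int_0^\sigma\frac{M\,dM}{1-M/2}=-2\sigma-4\log(1-\sigma/2).$$
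Therefore
$$\log\Gamma_0=\log\frac Q2+\frac1{2Q}-\frac{3\sigma}2-2\log(1-\sigma/2).\qquad\blacksquare$$

### Proof of Theorem 4

Let $(C,b)$ be admissible, and extend $U$ to $[0,b]$ by its tangent line $\tau(z+x)$. Then $U\in\mathcal S_\infty$, and $O(U)$ is the denominator in the theorem. We compute $A_p(U)$ by Lemma 7.

The point $x$ is the maximizer for $Y=U^{p-1}U'$. For $x\ge b$, system (2) gives
$$Y=\frac{U^pM}{1+pxM},\qquad H=\frac{U^p}{1+pxM}.$$
So the function $M$ in (2) equals $Y/H$. By (13), the range $x\ge b$ contributes exactly $\theta$ to $\int dY/H$.

For $x\le b$, put $\ell=1/(z+x)$. Then $Y=\tau^p\ell^{1-p}$ and $H=\tau^p\ell^{-p}(1-p+pz\ell)$, so
$$\frac{dY}H=\frac{d\ell}{1+kz\ell}.$$
The solution of $\dot\ell=1+kz\ell$ started at $1/(z+b)$ reaches $L$ after the remaining time $1-\theta$. The condition $zL\le1$ says that it stays in the range $x\ge0$. Hence $Y_0=\tau^pL^{1-p}$, and $A_p(U)=\tau L^{1/k}$. Every admissible pair therefore gives a ratio of at least $\Gamma_p$.

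Conversely, by Proposition 9, a multiple of a minimizer is the tangent extension of a solution of (2). It has $z\ge0$ because $S(0)\ge0$. Since $0\le x_0\le b$, the same computation gives $\theta\le1$ and $L=1/(z+x_0)$, so $zL\le1$. Its pair $(C,b)$ is thus admissible and attains $\Gamma_p$. ∎

*Remark.* As a consistency check, set $p=1$ in (2). The system then has the first integral $(1+xM)/U=(1+x)e^{-x}+1/C$. With $b=0$, the condition $\theta=1$ becomes
$$\int_0^1\frac{dy}{y-y\log y+1/C}=1,$$
which is Kertz's equation for $\beta=1/(1+1/C)$.

### Proof of Theorem 2

Lemmas 5 and 6, with the known endpoint values, give everything except strict monotonicity. Since $\Gamma_p$ is nondecreasing, it suffices to show that $\Gamma_p<\Gamma_q$ when $-\infty<p<q<1$ and $p\ne0$.

Let $S$ be a minimizer for $q$ with $O(S)=1$. By Proposition 9 it is bounded, strictly increasing and $C^1$. Apply §5.1 to $S$ with exponent $p$, and take the control $x(t)=\xi(Y(t))$ from the proof of Lemma 7.

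Since $S$ is bounded, $H$ lies between positive constants on $(0,Y_0]$. Also $\frac d{dt}\log H(Y(t))=px(t)$. So $x$ is integrable and $r^p=H(Y_0)/H(Y(t))$. By (13),
$$v^p=H(Y_0)(1+pxM),\qquad \int_0^1v^p\,dt=H(Y_0)M_0=Y_0 .$$
Thus $w_p(v)=A_p(S)$. The profile $v$ lies between positive constants, and it is the uniform limit of the profiles of the policies $\min(x,K)+1/K$. So $w_q(v)\le A_q(S)$.

For $t$ near $1$, the quantity $xM=xS'(x)S(x)^{p-1}/H$ is positive. It tends to $0$ as $t\to1$, because $S$ is bounded and concave. Hence the continuous function $v$ is not constant. The strict power-mean inequality now gives
$$\Gamma_p\le A_p(S)=w_p(v)<w_q(v)\le A_q(S)=\Gamma_q.\qquad\blacksquare$$
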